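\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newcommand{\dv}{\operatorname{div}}

\title{A necessary and sufficient condition for admissibility of generalized Bayes estimators in spherically symmetric families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The location vector of a $p$-dimensional spherically symmetric density is to be estimated under quadratic loss. We prove that the generalized Bayes estimator for a smooth prior with regularly varying profile $G$ is admissible if and only if $\int^\infty dr/\{r^{p-1}G(r)\}=\infty$. Beyond the existence of the estimator, the density need only have finite variance. The same test holds for oscillating priors under a moment condition. In particular, the estimator based on the harmonic prior is admissible exactly when the variance is finite. Without spherical symmetry we show that a finite fourth moment suffices for this prior, and that no lower moment suffices in all dimensions.
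\end{abstract}

\section{Introduction}
Let $X=\theta+Z$ be a $p$-dimensional observation, where $Z$ has a spherically symmetric density $f(|z|)$. The loss in estimating $\theta$ by $\delta$ is $(\delta-\theta)'Q(\delta-\theta)$, with $Q$ positive definite. A prior density $g$, possibly improper, leads to the posterior mean $\delta_g$, and we ask which priors make $\delta_g$ admissible. The flat prior gives $X$ itself, which is inadmissible for $p\ge3$ \citep{Stein1956,Brown1966}.

For normal errors the answer is due to \citet{Brown1971}. If $g(\theta)=G(|\theta|)$ is sufficiently regular, his theorem says that $\delta_g$ is admissible if and only if
\begin{equation}\label{test}
\int_1^\infty\frac{dr}{r^{p-1}G(r)}=\infty .
\end{equation}
The harmonic prior $|\theta|^{2-p}$ lies at the boundary. \citet{BH1982} gave a simpler route to admissibility, and \citet{Roshka2026} recently compared Brown's tests with volume tests, again in the normal case.

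Less is known for other errors. The admissibility of the flat prior for $p=1,2$ was studied by \citet{Stein1959} and \citet{JS1961}, and through Markov chains by \citet{Eaton2001} and \citet{SJ2014}. \citet{Berger1976a,Berger1976b} treated the estimation of a single coordinate, assuming enough moments and smoothness. \citet{Brown1979} predicted on heuristic grounds that priors of order $|\theta|^\kappa$, $\kappa\le2-p$, give admissible estimators for general densities and losses. The work closest to ours is that of \citet{MT2008}. They proved admissibility for spherically symmetric errors under a condition somewhat stronger than \eqref{test}, assuming that $r^{p+s}f(r)$ is bounded at infinity for some $s>3$. \citet{Maruyama2009} adapted their approximating priors to $g$ and reached a sufficient condition as strong as Brown's, under regularity conditions on $f$ and $g$. These two papers give sufficient conditions only, and their sharpness is judged by comparison with the normal case. To our knowledge, neither the necessity of \eqref{test} for general $f$ nor its sufficiency under finite variance alone has been proved.

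In Section 2 we state the assumptions and estimate the effect of large errors on the posterior.

In Section 3 we prove that \eqref{test} is necessary and sufficient for admissibility. For regularly varying priors of any index we need only that $E|Z|^2<\infty$ and that $\delta_g$ exists. No pointwise bound on $f$ and no second derivative of $g$ is used. The moment condition is optimal: the estimator based on the harmonic prior is admissible if and only if $E|Z|^2<\infty$.

In Section 4 we drop spherical symmetry. We prove Brown's prediction for quadratic loss and every density with $E|Z|^4<\infty$, with no smoothness of the prior. We then show that it fails if only finite risk is assumed: for each $q\in[2,4)$ and all large $p$, there is a density with $E|Z|^q<\infty$ for which the harmonic prior gives an inadmissible estimator.

Our admissibility proof uses the method of \citet{Blyth1951}, with cut-offs adapted to the prior as in \citet{Brown1971} and \citet{Maruyama2009}. The new point is to measure the effect of large errors in $L^2$ over shells, where spherical symmetry spreads it out. For inadmissibility we start from a radial shrinkage of the kind that underlies Brown's normal theory. We switch it on in small steps, and choose the step sizes by solving a linear equation so that the gains absorb all error terms.

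\section{Preliminaries}
We write $f(z)$ for $f(|z|)$ and $E[Y;A]$ for $E[Y1_A]$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $f$, $g$, $Q$ and fixed exponents, and $A\asymp B$ means $A\lesssim B\lesssim A$. Since the loss is convex, it is enough to consider nonrandomized estimators.

\subsection{Regularly varying priors}
We make the following assumptions.
\begin{description}
\item[F1] $E|Z|^2<\infty$.
\item[G1] $g$ is even and is positive for $\theta\ne0$. For some $r_1\ge1$, it is continuously differentiable on $|\theta|\ge r_1$ and satisfies $|\nabla g(\theta)|\lesssim g(\theta)/|\theta|$ there.
\item[G2] $g(\theta)\lesssim1+|\theta|^{t_0}$ on $|\theta|\le r_1$, for some $t_0>1-p$.
\item[FG1] $E[|Z|G(|Z|)]<\infty$, where $G(r)=g(\max(r,r_1)e_1)$ and $e_1=(1,0,\dots,0)'$.
\end{description}
Integrating $\nabla\log g$ along great circles, or using evenness if $p=1$, gives $g(\theta)\asymp G(|\theta|)$ for $|\theta|\ge r_1$. Thus {\bf FG1} merely says that the integral defining the posterior mean converges absolutely at infinity. Integrating along a ray gives exponents $t_1\le t_2$ with
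\begin{equation}\label{growth}
(s/r)^{t_1}\lesssim G(s)/G(r)\lesssim(s/r)^{t_2},\qquad 1\le r\le s .
\end{equation}
Below, $(t_1,t_2)$ may be any pair satisfying \eqref{growth}. In particular $G(s)\asymp G(r)$ when $s\asymp r$.

The profile $G$ is regularly varying with index $\kappa$ if $G(tr)/G(r)\to t^\kappa$ as $r\to\infty$ for all $t>0$. In that case \eqref{growth} holds for any $t_1<\kappa<t_2$, by Potter's bounds \citep{BGT1987}.

We use the notation
\[
m(x)=\int f(z)g(x+z)\,dz,\qquad b(x)=\delta_g(x)-x=\frac1{m(x)}\int zf(z)g(x+z)\,dz .
\]
Let $A_0=\{|x|<2\}$ and $A_l=\{2^l\le|x|<2^{l+1}\}$ for $l\ge1$, and put
\[
G_l=G(2^l),\qquad V_l=2^{lp}G_l,\qquad \mu_l=4^{-l}V_l .
\]
The prior mass of $A_l$ is of order $V_l$, and \eqref{test} is equivalent to $\sum_l1/\mu_l=\infty$.

\subsection{Asymptotic behavior of expectations}
In this subsection we assume the four conditions above and fix $q$ such that
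\begin{equation}\label{q}
q=2+\tau,\qquad \tau\ge0,\qquad q>t_2,\qquad E|Z|^q<\infty .
\end{equation}
By \eqref{growth},
\begin{equation}\label{tail}
E[G(|Z|);|Z|>\rho]\lesssim G(\rho)\rho^{-q},\qquad\rho\ge1 .
\end{equation}
For $r=|x|\ge1$ and $j\ge0$ define
\begin{align*}
I_j(x)&=\int_{r/5\le|z|\le4r}f(z)\,(g1_{A_j})(x+z)\,dz,\\
\omega_j(r)&=P\big(\,||Z|-r|\le2^{j+1},\ r/5\le|Z|\le4r\,\big).
\end{align*}
Note that $I_j=0$ on $A_l$ when $j>l+3$. Put $P_l=P(2^{l-3}\le|Z|\le2^{l+3})$, so that $\sum_l2^{lq}P_l<\infty$. A given value of $|Z|$ is within $2^{j+1}$ of only $O(2^j)$ unit intervals. Hence
\begin{equation}\label{omega}
\sup_{[2^l,2^{l+1})}\omega_j\le P_l,\qquad\sum_{2^l\le n<2^{l+1}}\ \sup_{[n,n+1)}\omega_j\lesssim2^jP_l .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item There is $\rho_0$ such that $m(x)\ge\int_{|z|\le\rho_0}f(z)g(x+z)\,dz\gtrsim G(|x|)$ for all $x$.
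\item Let $\rho\ge2\max(|x|,r_1)$. Let $\psi$ be even and locally Lipschitz on $|\theta|\ge\rho/2$, with $|\psi(\theta)|+|\theta||\nabla\psi(\theta)|\lesssim G(|\theta|)$ there. Then
\[
\Big|\int_{|z|>\rho}zf(z)\psi(x+z)\,dz\Big|+(1+|x|)\int_{|z|>\rho}f(z)|\psi(x+z)|\,dz\lesssim(1+|x|)\,E[G(|Z|);|Z|>\rho].
\]
\item $I_j(x)\lesssim r^{1-p}2^{-j}V_j\,\omega_j(r)$. Consequently, for $l\ge1$,
\begin{equation}\label{L2}
\|I_j\|_{L^2(A_l)}\lesssim2^{l(1-p)/2-lq}\,2^{-j/2}V_j .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho_0$ with $P(|Z|\le\rho_0)>0$. Part 1 is clear for large $|x|$. On compact sets it holds because $\int_{|z|\le\rho_0}f(z)\min\{g(x+z),1\}\,dz$ is continuous and positive.

In part 2 the bound on the second integral is immediate. The first converges by {\bf FG1}, and by symmetry it equals $\frac12\int_{|z|>\rho}zf(z)\{\psi(z+x)-\psi(z-x)\}\,dz$. The difference in braces is $O(|x|G(|z|)/|z|)$.

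For part 3, condition on $|Z|=s\ge r/5$. A ball of radius $\rho$ centered at $-x$ meets the sphere of radius $s$ only if $|s-r|\le\rho$, and it then covers a fraction $O((\rho/r)^{p-1})$ of the sphere. For $j\ge1$ apply this with $g1_{A_j}\lesssim G_j1_{\{|\theta|\le2^{j+1}\}}$. For $j=0$ use
\[
g1_{A_0}\lesssim1_{\{|\theta|\le2\}}+\sum_{i\le0}2^{it_0}1_{\{|\theta|\le2^i\}},\qquad\sum_{i\le0}2^{i(t_0+p-1)}<\infty .
\]
Finally \eqref{omega} gives $\int_{A_l}\omega_j(|x|)^2dx\lesssim2^{l(p-1)}2^j2^{-2lq}$, which yields \eqref{L2}.
\end{proof}

For $2^l\le r<2^{l+1}$ put
\[
\xi(r)=\frac r{G(r)}\Big\{r^{1-p}\sum_{j\le l+3}2^{-j}V_j\,\omega_j(r)+E[G(|Z|);|Z|>4r]\Big\}.
\]

\begin{lemma}\label{xi}
\begin{enumerate}
\item If $r=|x|\ge r_1$ and $r/5\le\rho\le4r$, then
\[
\Big|\int_{|z|>\rho}zf(z)g(x+z)\,dz\Big|+r\int_{|z|>\rho}f(z)g(x+z)\,dz\lesssim G(r)\xi(r).
\]
\item $|b(x)|\lesssim1+|x|$ almost everywhere, so $\delta_g$ has finite risk. For $r=|x|\ge2r_1$ we have $|b(x)|\lesssim r^{-1}+\xi(r)$.
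\item $\xi(r)\lesssim1+2^{-l\tau}V_l^{-1}\sum_{j\le l+3}2^{-j}V_j$ for $2^l\le r<2^{l+1}$.
\item If $\tau+t_1+p>0$, then $\sum_{n\ge1}\sup_{[n,n+1)}\xi<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows by splitting at $|z|=4r$ and using parts 2 and 3 of Lemma \ref{basic}.

For part 2, the region $|z|\le\rho=2\max(|x|,r_1)$ contributes at most $\rho$ to $|b(x)|$. The rest contributes $O(1+|x|)$ by Lemma \ref{basic} and \eqref{tail}. The second bound follows from part 1 and
\[
\int_{|z|\le r/2}zf(z)g(x+z)\,dz=\int_{|z|\le r/2}zf(z)\{g(x+z)-g(x)\}\,dz=O(G(r)/r).
\]

Part 3 follows from \eqref{tail} and \eqref{omega}.

For part 4, \eqref{growth} gives $\sum_{j\le l+3}V_j/V_l\lesssim2^{l\tau}$. By \eqref{omega} the first term of $\xi$ contributes a multiple of at most
\[
\sum_l4^lP_l\sum_{j\le l+3}V_j/V_l\lesssim\sum_l2^{lq}P_l<\infty .
\]
The second contributes a multiple of at most $E\sum_{n\le|Z|}n(|Z|/n)^{t_2}$. This is $\lesssim E|Z|^q$, since $q\ge2$ and $q>t_2$.
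\end{proof}

\subsection{Blyth's method}
In the next lemma $Z$ may have any density with finite variance. Let $\pi$ be a locally finite prior measure whose marginal density $m$ is positive and finite, and whose posterior mean $\delta_\pi$ exists, almost everywhere. If $0\le w\le1$ and $w\pi$ is a finite measure, let $m_w$ and $\delta_w$ be its marginal density and posterior mean, and put
\[
\Delta(w)=\int|\delta_w-\delta_\pi|^2m_w\,dx .
\]

\begin{lemma}\label{blyth}
If $w_n\to1$ pointwise and $\Delta(w_n)\to0$, then $\delta_\pi$ is admissible for every $Q$.
\end{lemma}

\begin{proof}
The Bayes risk of $\delta_w$ under $w\pi$ is finite because $X$ has constant finite risk. The Bayes risk of any $\delta$ exceeds it by $\int(\delta-\delta_w)'Q(\delta-\delta_w)m_w\,dx$. If the risk of $\delta$ is nowhere larger than that of $\delta_\pi$, the triangle inequality gives $\int|\delta-\delta_\pi|^2m_{w_n}dx\lesssim\Delta(w_n)$. By Fatou's lemma $\delta=\delta_\pi$ almost everywhere.
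\end{proof}

\section{Admissibility and inadmissibility}
We can now state the main theorem.

\begin{thm}\label{main}
Assume {\bf F1}, {\bf G1}, {\bf G2}, {\bf FG1} and one of the following.
\begin{enumerate}
\item[(a)] $G$ is regularly varying.
\item[(b)] $E|Z|^q<\infty$ for some $q\ge2$ with $q>\max(5/2-p-t_1,\ 1+t_2)$.
\end{enumerate}
Then, for every $Q$, the estimator $\delta_g$ is admissible if and only if \eqref{test} holds.
\end{thm}

This contains Theorem 3.1 of \citet{MT2008}, in the numbering of their arXiv version. Their elliptical priors satisfy {\bf G1} and {\bf G2}. Their tail condition has $s>\max(3,\,3-p-t_1,\,2+t_2)$, which implies (b) and {\bf FG1}. They also assume $\int_1^\infty r^{p-1}GH_1^\gamma\,dr<\infty$ for some $\gamma\le2$, where $H_1\le1$ is a certain nonintegrable function. This implies \eqref{test} by the Cauchy--Schwarz inequality. They regarded $s>3$ as tight, by analogy with \citet{Perng1970}. Part (a) shows that in this model no moment beyond the variance is needed. We do not claim that condition (b) is optimal.

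Before the proof we give two corollaries. The first is immediate from part (a).

\begin{corollary}
Let $p\ge2$, $E|Z|^2<\infty$ and $g(\theta)=|\theta|^{2-p}\{\log(|\theta|+2)\}^\beta$. Then $\delta_g$ is admissible if and only if $\beta\le1$.
\end{corollary}

\begin{corollary}\label{harm}
Let $p\ge3$ and let $f$ be any spherically symmetric density. The generalized Bayes estimator for $g(\theta)=|\theta|^{2-p}$ is admissible if and only if $E|Z|^2<\infty$.
\end{corollary}

\begin{proof}
Sufficiency is a case of Theorem \ref{main}. For necessity let $r=|x|$. By Newton's theorem and the divergence theorem, the means of $g(x+z)$ and $zg(x+z)$ over $|z|=s$ are $\max(r,s)^{2-p}$ and $-(1-2/p)s^2\max(r,s)^{-p}x$. Hence $|b(x)|\le(1-2/p)|x|$, and $|\delta_g(x)|\ge2|x|/p$. If $E|Z|^2=\infty$, the risk of $\delta_g$ is infinite everywhere and any constant dominates it.
\end{proof}

Thus the minimaxity results for this estimator in \citet{MT2008} and \citet{FS2008} yield admissible minimax estimators whenever the variance is finite.

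Outside the normal case, the converse half of Theorem \ref{main} needs some regularity of the prior.

\begin{example}
Let $p=1$, let $Z$ be uniform on $[-1/2,1/2]$, and let $\pi$ put mass $1+n^2$ at each integer $n$. Then $m(x)\asymp1+x^2$, so $\int^\infty dx/m(x)<\infty$, and $\delta_\pi(x)$ is the integer nearest to $x$. Its risk vanishes at every integer, so any estimator that is at least as good coincides with it almost everywhere. Hence $\delta_\pi$ is admissible.
\end{example}

\subsection{Proof of admissibility}
The two lemmas below assume \eqref{q}. For bounded $w$ put
\[
\Gamma_w(x)=\int\{z-b(x)\}f(z)g(x+z)w(x+z)\,dz .
\]
This is linear in $w$ and vanishes for constant $w$. Moreover $\Delta(w)=\int|\Gamma_w|^2/m_w\,dx$. Define
\[
\chi_k(\theta)=\min\{1,(2-2^{-k}|\theta|)_+\},\qquad D_k=\sum_{j\le k}2^{-j/2}V_j,\qquad\hat\mu_k=\mu_k+2^{-k(1+2\tau)}\frac{D_k^2}{V_k},
\]
and $\Lambda_{kl}=G_l^{-1}\int_{A_l}|\Gamma_{\chi_k}|^2dx$.

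\begin{lemma}\label{shell}
If $2^k\ge16r_1$, then
\[
\Lambda_{kl}\lesssim
\begin{cases}
\hat\mu_k\,2^{-(k-l)},&l\le k+2,\\
\hat\mu_k\,2^{-(1+2\tau)(l-k)}\,V_k/V_l,&l\ge k+3 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $x\in A_l$ and $r=|x|$. Recall that $|b(x)|\lesssim2^l$.

First let $l\le k-4$. We have $\Gamma_{\chi_k}=-\Gamma_{1-\chi_k}$, and the latter integrand vanishes unless $|z|>2^{k-1}$. Part 2 of Lemma \ref{basic} with $\psi=g(1-\chi_k)$, together with \eqref{tail}, gives $|\Gamma_{\chi_k}(x)|\lesssim2^lG_k2^{-kq}$. Since $G_k/G_l\lesssim2^{(2+\tau)(k-l)}$,
\[
\Lambda_{kl}\lesssim\mu_k\,2^{-(p+2)(k-l)}\,2^{-2k\tau}\,G_k/G_l\lesssim\mu_k\,2^{-(k-l)}.
\]

Next let $l\ge k+3$. The integrand vanishes unless $|x+z|\le2^{k+1}\le r/4$. Hence $|\Gamma_{\chi_k}|\lesssim2^l\sum_{j\le k}I_j$ on $A_l$, and \eqref{L2} gives $\Lambda_{kl}\lesssim2^{-l(1+2\tau)}D_k^2/V_l$, as required.

Finally let $k-3\le l\le k+2$. Replace $\chi_k$ by $\chi_k-\chi_k(x)$, and split the integral at $|z|=r/5$ and $|z|=4r$. For the inner part use $|\chi_k(x+z)-\chi_k(x)|\le2^{-k}|z|$. For the outer part use part 2 of Lemma \ref{basic} and \eqref{tail}. We get
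\[
|\Gamma_{\chi_k}(x)|\lesssim2^{-k}G_k\{1+|b(x)|\}+2^k\sum_{j\le k+5}I_j(x).
\]
Now $D_{k+5}\lesssim D_k$, and Lemma \ref{xi} gives $|b(x)|\lesssim1+2^{-k\tau}D_k/V_k$. With \eqref{L2} this shows $\Lambda_{kl}\lesssim\hat\mu_k$.
\end{proof}

\begin{lemma}\label{energy}
Let $2^K\ge16r_1$. Let $(w_k)$ be a positive nonincreasing sequence with $w_k=1$ for $k\le K$, $w_k\to0$, $\sum_kw_kV_k<\infty$ and
\begin{equation}\label{slow}
w_lV_l\gtrsim2^{-(3/4+2\tau)(l-k)}\,w_kV_k,\qquad l\ge k .
\end{equation}
Put $w=\sum_k(w_k-w_{k+1})\chi_k$. Then $w=1$ on $|\theta|\le2^K$, the function $gw$ is integrable, and
\[
\Delta(w)\lesssim\sum_{k\ge K}\hat\mu_k\frac{(w_k-w_{k+1})^2}{w_k}.
\]
The last constant depends on $(w_k)$ only through the constant in \eqref{slow}.
\end{lemma}

\begin{proof}
On $A_l$ we have $w_{l+1}\le w\le w_l$, so $gw$ is integrable. By \eqref{slow}, $w_{l+1}\asymp w_l$. Part 1 of Lemma \ref{basic} then gives $m_w\gtrsim G_lw_l$ on $A_l$. By Minkowski's inequality,
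\[
\Delta(w)\lesssim\sum_l\Big\{\sum_{k\ge K}(w_k-w_{k+1})(\Lambda_{kl}/w_l)^{1/2}\Big\}^2 .
\]
Lemma \ref{shell} gives $\Lambda_{kl}/w_l\lesssim2^{-|k-l|/4}\hat\mu_k/w_k$. Here we use $w_l\gtrsim w_k$ when $l\le k+2$, and \eqref{slow} when $l\ge k+3$. Young's convolution inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
If $g$ is integrable, apply Lemma \ref{blyth} with $w_n=1$. So let $\sum V_k=\infty$. Then a nonincreasing sequence with $\sum w_kV_k<\infty$ tends to zero. It suffices to find sequences as in Lemma \ref{energy}, with \eqref{slow} uniform in $K$, for which $\Delta(w)\to0$ as $K\to\infty$.

Under (a), the index satisfies $-p\le\kappa\le2-p\le1$. We may therefore take $t_2<2$ and $\tau=0$ in \eqref{q}.

\emph{Case 1: (a) holds with $\kappa\le1/2-p$.} Here $V_k=2^{k(\kappa+p+o(1))}$ and $D_k=2^{o(k)}$, so $\hat\mu_k\le2^{-k(1+o(1))}$. Take
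\[
w_k=\min\{1,2^{-(\kappa+p+1/2)(k-K)}\}.
\]
Then $\sum w_kV_k<\infty$, and \eqref{slow} follows from \eqref{growth} with $t_1=\kappa-1/4$. Hence $\Delta(w)\lesssim\sum_{k\ge K}\hat\mu_k\to0$.

\emph{Case 2: (b) holds, or (a) holds with $\kappa>1/2-p$.} We can arrange \eqref{q} and $\tau+t_1+p>1/2$. It follows that $V_l\gtrsim2^{-\tau(l-k)}V_k$ for $l\ge k$. Also $\hat\mu_k\lesssim\mu_k$, because
\[
\Big(\frac{\hat\mu_k}{\mu_k}-1\Big)^{1/2}=2^{-k\tau}\sum_{j\le k}2^{(k-j)/2}\frac{V_j}{V_k}\lesssim\sum_{j\le k}2^{-(\tau+t_1+p-1/2)(k-j)}\lesssim1 .
\]
Let $u_k=1$ for $k\le K$. From $k=K$ on, put $u_{k+1}=u_k-1/(K\mu_k)$ as long as $1/(K\mu_k)\le u_k/10$. Since $\sum1/\mu_k=\infty$, this inequality fails at some first index $N\ge K$. Define
\[
w_l=u_l^2\quad(l\le N),\qquad w_l=w_N\min_{N\le j\le l}2^{-(j-N)/2}\frac{V_N}{V_j}\quad(l\ge N).
\]
The sequence is nonincreasing, and
\begin{equation}\label{wtail}
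w_lV_l\le2^{-(l-N)/2}w_NV_N,\qquad l\ge N .
\end{equation}

We check \eqref{slow} with the smaller exponent $1/2+\tau$. For $k\le l\le N$ it holds because $w_{k+1}\ge0.81\,w_k$ for $k<N$. Let $N\le k\le l$. If $w_l=w_k$, there is nothing more to prove. Otherwise the minimum defining $w_l$ is attained at some $j\in(k,l]$, and \eqref{wtail} gives
\[
w_lV_l\ge2^{-(j-k)/2}\,w_kV_k\,\frac{V_l}{V_j}\gtrsim2^{-(1/2+\tau)(l-k)}w_kV_k .
\]
For $k<N<l$, multiply the two bounds.

Lemma \ref{energy}, \eqref{wtail} and $\mu_Nu_N<10/K$ now give
\[
\Delta(w)\lesssim\sum_{K\le k<N}\mu_k(u_k-u_{k+1})^2+\sum_{k\ge N}4^{-k}w_kV_k
\lesssim\frac1K\sum_{K\le k<N}(u_k-u_{k+1})+\mu_Nu_N^2\lesssim\frac1K .\qedhere
\]
\end{proof}

\subsection{Proof of inadmissibility}
Suppose that the integral in \eqref{test} converges. Multiplying $X$ and $\theta$ by a constant, we may assume $P(|Z|>2)>0$.

We first choose $q$ and $a\ge0$ such that \eqref{q} holds, $\tau+t_1+p>0$, and the functions
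\[
\tilde G(r)=r^{-a}G(r),\qquad v(r)=r^{1-p}/\tilde G(r)\qquad(r\ge1)
\]
satisfy $\int_1^\infty v\,dr<\infty$ and
\begin{equation}\label{star}
E\Big[|Z|\tilde G(|Z|)\int_1^{|Z|}\frac{dr}{\tilde G(r)}+|Z|\,v(|Z|)\int_1^{|Z|}\frac{dr}{v(r)}\,;\ |Z|\ge1\Big]<\infty .
\end{equation}
Under (b) take $a=0$. By \eqref{growth}, both terms in \eqref{star} are $O(|Z|^q)$.

Under (a) we have $\kappa\ge2-p$. Take $t_1=\kappa-1/4$, $t_2=\kappa+1/4$ and $q=\max(2,\kappa+1/2)$. Then $E|Z|^q<\infty$ by {\bf F1} and {\bf FG1}. Take $a=1/2$ if $\kappa=1$ and $p\ge2$, and $a=0$ otherwise. In either case $v$ is integrable. By Potter's bounds the second term in \eqref{star} is $O(|Z|^2)$, and so is the first if $\kappa-a<1$. In the remaining cases $a=0$ and $\int_1^\infty dr/G<\infty$, because either $\kappa>1$ or $\kappa=p=1$. The first term is then $O(|Z|G(|Z|))$.

Put $v(r)=v(1)$ for $r<1$. Since $v$ is integrable and $v(s)\asymp v(r)$ for $s\asymp r$, it is bounded. Define
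\[
\Xi(r)=\frac1{v(r)}E\big[|Z|\,v(|re_1+Z|)\,;\ |Z|>r/4\big],\qquad d_n=\sup_{[n-1,n)}(v+\Xi)\quad(n\ge2).
\]
We claim that $\sum d_n<\infty$. Moving the argument of $v$ by at most one changes $v$ by a bounded factor. Passing to polar coordinates, we obtain
\[
\sum_{n\ge2}\sup_{[n-1,n)}\Xi\lesssim E\Big[|Z|\int_{1\le|\theta|\le8|Z|}\tilde G(|\theta|)\,v(|\theta+Z|)\,d\theta\Big].
\]
For $|Z|\ge2$, the regions $|\theta|>|Z|/2$ and $|\theta|\le|Z|/2$ give at most constant multiples of the two terms in \eqref{star}. For $|Z|<2$ the integral is bounded. This proves the claim.

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ on $[0,1/3]$ and $\zeta=0$ on $[1/2,\infty)$. For large $|x|$ put
\[
h(x)=\int f(z)\,\zeta(|z|/|x|)\,g(x+z)\,dz,\qquad J(x)=|x|^{a-p}x .
\]
Then $h\asymp G(|x|)$, $|\nabla h|\lesssim G(|x|)/|x|$, $|J|/h\asymp v(|x|)$ and $\dv J=a|x|^{a-p}\ge0$.

Let $R$ be a large integer. By parts 2 and 4 of Lemma \ref{xi} we may assume $|b(x)|\le1/2$ for $|x|\ge R$. For integers $i\ge R$ define
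\[
\phi_i(r)=\min\{1,(r-i)_+\},\qquad\gamma_i(x)=-\phi_i(|x|)\frac{J(x)}{h(x)},\qquad T_i(\theta)=E_\theta[\{\delta_g(X)-\theta\}'\gamma_i(X)],
\]
with $\gamma_i=0$ on $|x|\le i$. The next lemma shows that $\gamma_i$ produces a gain near $|\theta|=i$, up to errors whose total is small.

\begin{lemma}\label{step}
There are $c_*>0$, independent of $R$, and numbers $\epsilon_{in}\ge0$ $(i,n\ge R)$ such that
\[
T_i(\theta)\le v(|\theta|)\{-c_*1_{\{i=n\}}+\epsilon_{in}\}\qquad\text{for }n-1\le|\theta|<n,
\]
and $\sup_{i\ge R}\sum_{n\ge R}\epsilon_{in}\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $R$, $i$ and $n$. Let $r=|\theta|\in[n-1,n)$ and $\rho=r/4$. Put
\[
f_\rho(z)=f(z)1_{\{|z|\le\rho\}},\qquad F_\rho(y)=1_{\{|y|\le\rho\}}\int_{|y|}^\rho sf(s)\,ds .
\]
The divergence theorem on each ball $|z|\le s$ gives, for Lipschitz $\psi$, the identity of \citet{Berger1975}:
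\begin{equation}\label{stein}
\int zf_\rho(z)\psi(z)\,dz=\int F_\rho(y)\nabla\psi(y)\,dy .
\end{equation}
Also $\int F_\infty=E|Z|^2/p$ and $\int|y|F_\rho(y)\,dy\le E[|Z|^3;|Z|\le\rho]$.

If $|x-\theta|\le\rho$, then $|x|/5\le\rho\le|x|/3$, and
\begin{align}
\nabla h(x)&=\int f_\rho(z)\nabla g(x+z)\,dz+O(G(r)r^{-3}),\label{gradh}\\
h(x)b(x)&=\int F_\rho(y)\nabla g(x+y)\,dy+O(G(r)\xi(|x|)).\label{hb}
\end{align}
The first formula follows by differentiating $h$ and using $P(|Z|>\rho)\lesssim r^{-2}$. For the second, \eqref{stein} and part 1 of Lemma \ref{xi} give the same expansion for $m(x)b(x)$. They also give $0\le1-h/m\lesssim\xi(|x|)/r$, and the integral in \eqref{hb} is $O(G(r)/r)$.

Now $T_i(\theta)=E[\{Z+b(\theta+Z)\}'\gamma_i(\theta+Z)]$. The event $|Z|>\rho$ contributes $O(v(r)\Xi(r))$. By \eqref{stein}, the rest is
\begin{equation}\label{near}
\int F_\rho(y)\dv\gamma_i(\theta+y)\,dy+\int f_\rho(z)(b'\gamma_i)(\theta+z)\,dz .
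\end{equation}
With $W_i(x)=\phi_i(|x|)J(x)/h(x)^2$, we have almost everywhere
\[
\dv\gamma_i\le-1_{\{i<|x|<i+1\}}\,|J|/h+W_i'\nabla h,\qquad b'\gamma_i=-W_i'(hb).
\]
The first term in the bound for $\dv\gamma_i$ contributes a nonpositive amount to \eqref{near}. If $n=i$, it contributes at most $-c_*v(r)$. Indeed, the shell $i<|x|<i+1$ then contains a ball of radius $1/2$ lying within distance $2$ of $\theta$, and $F_\rho\gtrsim1$ on $|y|\le2$ for large $R$.

By \eqref{gradh} and \eqref{hb}, the other terms add up to
\begin{multline*}
\iint F_\rho(y)f_\rho(z)\,\{W_i(\theta+y)-W_i(\theta+z)\}'\,\nabla g(\theta+y+z)\,dy\,dz\\
+v(r)\,O\Big(r^{-3}+\int f_\rho(z)\xi(|\theta+z|)\,dz\Big).
\end{multline*}
For $|y|,|z|\le\rho$ we have $|\nabla g(\theta+y+z)|\lesssim G(r)/r$ and
\[
|W_i(\theta+y)-W_i(\theta+z)|\lesssim\frac{v(r)}{G(r)}\Big\{\frac{|y|+|z|}r+1_{\{|r-i|\le1+|y|+|z|\}}\Big\}.
\]
We may therefore take $\epsilon_{in}$ to be a constant times the supremum over $r\in[n-1,n)$ of
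\begin{multline*}
\Xi(r)+\frac{1+E[|Z|^3;|Z|\le r/4]}{r^2}+\int f_\rho(z)\xi(|re_1+z|)\,dz\\
+\frac1r\iint F_\rho(y)f_\rho(z)1_{\{|r-i|\le1+|y|+|z|\}}\,dy\,dz .
\end{multline*}

We sum the four terms over $n\ge R$. The first gives at most $\sum_{n\ge R}d_n$. The second gives $O(R^{-1}+E[|Z|^3/\max(R,|Z|)])$, which tends to zero by dominated convergence.

For the third, fix $z$. On $r\ge4|z|$ the map $r\mapsto|re_1+z|$ is at least $3r/4$ and has derivative in $[3/5,1]$. The images of the intervals $[n-1,n)$ thus meet each unit interval a bounded number of times. Hence the sum is $O(\sum_{j\ge R/2}\sup_{[j,j+1)}\xi)$, which tends to zero by Lemma \ref{xi}.

In the fourth, $|y|,|z|\le r/4$ forces $r\asymp i$, and only $O(\min\{i,1+|y|+|z|\})$ values of $n$ contribute. The sum is at most a constant times
\[
\iint F_\infty(y)f(z)\min\{1,(1+|y|+|z|)/R\}\,dy\,dz,
\]
which also tends to zero. None of these bounds depends on $i$.
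\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}]
Fix $R$ so large that $\sum_n\epsilon_{in}\le c_*/2$ for all $i\ge R$. For $\lambda>0$, the equations
\[
c_*\nu_n=\sum_{i\ge R}\nu_i\epsilon_{in}+\lambda d_n,\qquad n\ge R,
\]
have a nonnegative solution with $\sum\nu_n\le2\lambda\sum d_n/c_*$, given by the Neumann series in $\ell^1$. Put $\gamma=\sum_i\nu_i\gamma_i$, so that $|\gamma(x)|\lesssim\lambda v(|x|)$. For $Q=I$, the risk of $\delta_g+\gamma$ minus the finite risk of $\delta_g$ is
\[
\mathcal D(\theta)=E_\theta\big[2\{\delta_g(X)-\theta\}'\gamma(X)+|\gamma(X)|^2\big].
\]

Let $n-1\le r=|\theta|<n$ with $n\ge R$. Since $v$ is bounded, splitting at $|Z|=r/4$ gives $E_\theta[v(|X|)^2]\lesssim v(r)d_n$. By Lemma \ref{step},
\[
\mathcal D(\theta)\le v(r)\,d_n(-2\lambda+C\lambda^2),
\]
which is negative for small $\lambda$.

Now let $|\theta|\le R-1$. Where $\gamma(x)\ne0$, we have $|x|\ge R$ and $\gamma(x)=-|\gamma(x)|x/|x|$, and
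\[
\{\delta_g(x)-\theta\}'x/|x|\ge|x|-|\theta|-|b(x)|\ge1/2 .
\]
The integrand of $\mathcal D(\theta)$ is then at most $-|\gamma|+|\gamma|^2$, which is nonpositive for small $\lambda$. Hence $\delta_g+\gamma$ dominates $\delta_g$.

For general $Q$ we use the device of \citet{Shinozaki1975}. If $t$ is the smallest eigenvalue of $Q$, the risk difference of $\delta_g+tQ^{-1}\gamma$ is at most $t\mathcal D(\theta)$.
\end{proof}

\section{The harmonic prior without spherical symmetry}
From now on $Z$ has an arbitrary density $f(z)$. We first give a sufficient condition that requires no regularity of the prior. It is the analogue of the volume test for recurrence of Brownian motion; see \citet{Grigoryan1999}. Put $V(r)=\pi\{|\theta|\le r\}$.

\begin{thm}\label{volume}
Let $\pi$ be a locally finite measure whose marginal density is positive almost everywhere. Assume
\[
E|Z|^4<\infty,\qquad E[|Z|^2V(4|Z|)]<\infty,\qquad\int^\infty\frac{r\,dr}{V(r)}=\infty .
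\]
Then $\delta_\pi$ exists and is admissible for every $Q$. In particular, if $E|Z|^4<\infty$, every positive prior density $g(\theta)\lesssim|\theta|^{2-p}$ gives an admissible estimator.
\end{thm}

\begin{proof}
For each $R$,
\[
\int_{|x|\le R}\int(1+|x-\theta|^2)f(x-\theta)\,\pi(d\theta)\,dx\le E[(1+|Z|^2)V(R+|Z|)]<\infty .
\]
So the posterior is proper, with finite variance, almost everywhere.

We start from the covariance bound used by \citet{Eaton2001}. Let $0\le u\le1$ have compact support. Let $\theta,\eta$ be independent draws from the posterior given $x$, with expectation $E_x$. Then
\[
(\delta_{u^2}-\delta_\pi)\,E_xu^2=\tfrac12E_x\big[(\theta-\eta)\{u(\theta)-u(\eta)\}\{u(\theta)+u(\eta)\}\big].
\]
Since $m_{u^2}=mE_xu^2$, the Cauchy--Schwarz inequality gives
\[
\Delta(u^2)\le\int m(x)\,E_x\big[|\theta-\eta|^2\{u(\theta)-u(\eta)\}^2\big]\,dx .
\]
At the cost of a factor two we may restrict to $|x-\eta|\le|x-\theta|$. Then $|\theta-\eta|\le2|x-\theta|$, and so
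\begin{equation}\label{osc}
\Delta(u^2)\le8\int E\Big[|Z|^2\sup_{|\eta-\theta|\le2|Z|}\{u(\eta)-u(\theta)\}^2\Big]\pi(d\theta).
\end{equation}

For large $K\le N$ take
\[
u=\sum_{k=K}^Na_k\chi_k,\qquad a_k=\frac{4^k}{S\,V(2^{k+2})},\qquad S=\sum_{k=K}^N\frac{4^k}{V(2^{k+2})},
\]
and put $a_k=0$ for other $k$. If $\theta\in A_l$ and $|Z|\le|\theta|/4$, the difference in \eqref{osc} is at most $2|Z|\sum_{|k-l|\le1}2^{-k}a_k$. These pairs $(\theta,Z)$ contribute at most a constant times
\[
E|Z|^4\sum_k4^{-k}a_k^2V(2^{k+2})=E|Z|^4/S .
\]
If $|Z|>|\theta|/4$, the difference is at most one, and it vanishes unless $6|Z|>2^K$. These pairs contribute at most $8E[|Z|^2V(4|Z|);|Z|>2^K/6]$. Since $S\to\infty$ as $N\to\infty$ for each $K$, Lemma \ref{blyth} applies. For the last assertion, note that $V(r)\lesssim r^2$.
\end{proof}

The next theorem shows that spherical symmetry cannot be removed from Theorem \ref{main} or Corollary \ref{harm}. It also shows that the exponent four in Theorem \ref{volume} is the best one valid in all dimensions.

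\begin{thm}\label{counter}
Let $p\ge8$ and $2\le q<4(p-3)/(p+1)$. There is a bounded density with $E|Z|^q<\infty$ for which the generalized Bayes estimator under $g(\theta)=|\theta|^{2-p}$ has finite risk and is inadmissible.
\end{thm}

\begin{proof}
As above, it suffices to treat $Q=I$. The idea is that a rare large error can be recognized from the data, and then lets us shift risk from one ball to a much larger one.

Taking $\beta$ slightly below $4/q$ and $\epsilon>0$ small, we can arrange
\begin{equation}\label{par}
q\beta<(p-3)(\beta-1-\epsilon),\qquad q\beta+\epsilon p<4 .
\end{equation}
In particular $\beta>1+\epsilon$. Let $s_{n+1}=s_n^{1+\epsilon}$ and $L_n=s_n^\beta$ for $n\ge1$. We take $s_1$ large, so that $2^n$ times any fixed negative power of $s_n$ is small uniformly in $n$. With coordinate vectors $e_1,e_2$, put
\[
z_n=L_n(e_2+2^{-n}e_1),\qquad\ell_n=e_1-\tfrac34\,2^{-n}e_2 .
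\]
Let $B_n$ and $B_n^*$ be the balls with center $-10s_ne_1$ and radii $s_n$ and $2s_n$. Let $S_n$ be the ball with center $z_n$ and radius $3s_n$. The $S_n$ are disjoint.

The law of $Z$ is the following mixture:
\begin{itemize}
\item component $(n,2)$ is uniform on $z_n-B_{n+1}$, with weight $\alpha_n^*=2^{-n}L_n^{-q}$;
\item component $(n,1)$ is uniform on $z_n-B_n$, with weight $\alpha_n=\alpha_n^*(s_n/s_{n+1})^{p-2}$;
\item the remaining mass is uniform on the unit ball.
\end{itemize}
The density is bounded and $E|Z|^q<\infty$. The last component gives $m(x)\gtrsim(1+|x|)^{2-p}$. Splitting the posterior at $|\theta|=1+|x|$, we get
\[
|\delta_g(x)|\le1+|x|+(1+|x|)^{3-p}/m(x)\lesssim1+|x| .
\]
So the risk is finite.

Let $x\in S_n$ and $\theta=x-Z$. In what follows the constants depend only on $p$.
\begin{itemize}
\item In component $(n,1)$, $|\theta|\asymp s_n$.
\item In component $(n,2)$, $\theta\in B_{n+1}^*$, so $|\theta|\asymp s_{n+1}$ and $\theta'\ell_n\le-7s_{n+1}$.
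\item In every other component, $|\theta|\ge L_n/2$ and $\theta'\ell_n>0$.
\end{itemize}
To see the last claim, note that $z_n'\ell_n=2^{-n}L_n/4$, that $z_k'\ell_n\le-2^{-n}L_k/4$ for $k>n$, and that $|z_k|\le2L_{n-1}$ for $k<n$. In components $(k,1)$ and $(k,2)$ we have $\theta=z_n-z_k+O(s_{\max(n,k)+1})$, and the remainder is negligible because $\beta>1+\epsilon$. In the last component $\theta=z_n+O(s_n)$.

Components $(n,1)$ and $(n,2)$ each contribute an amount of order $M_n=\alpha_n^*s_{n+1}^{2-p}$ to $m(x)=Eg(x-Z)$. The others contribute $O(L_n^{2-p})$ to $m(x)$ and $O(L_n^{3-p})$ to $E[|x-Z|g(x-Z)]$. By the first inequality in \eqref{par}, these are negligible beside $M_n$ and $M_ns_{n+1}$ respectively. Therefore, for some $c>0$,
\[
|\delta_g(x)|\lesssim s_{n+1},\qquad\delta_g(x)'\ell_n\le-c\,s_{n+1}\qquad(x\in S_n).
\]

Let $\gamma=\sum_n\eta_n\ell_n1_{S_n}$ with $0<\eta_n\le cs_{n+1}/8$. When $X\in S_n$, adding $\gamma$ to $\delta_g$ changes the loss by $2\eta_n\{\delta_g(X)-\theta\}'\ell_n+\eta_n^2|\ell_n|^2$. This is $O(\eta_ns_{n+1})$ if $Z$ comes from component $(n,2)$, and at most $-c\eta_ns_{n+1}/2$ otherwise.

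If $\theta\in B_n^*$, component $(n,1)$ puts $X$ in $S_n$ with certainty. Component $(n,2)$ puts $X$ in $S_n$ with probability at most $(3s_n/s_{n+1})^p$, and only if $\theta\in B_{n+1}^*$. Writing $\Phi_n=\eta_n\alpha_ns_n^2s_{n+1}$, we see that the change in risk is at most
\[
\sum_{n\ge1}\Phi_n\Big\{-\frac c2\,s_n^{-2}\,1_{B_n^*}(\theta)+C\,s_{n+1}^{-2}\,1_{B_{n+1}^*}(\theta)\Big\}.
\]
Choose $\eta_n$ so that $\Phi_n=\lambda(4C/c)^n$. The sum is then nonpositive everywhere and negative on each $B_n^*$. Finally,
\[
\eta_n/s_{n+1}=\lambda(8C/c)^n\,s_n^{q\beta+\epsilon(p-4)-4}.
\]
By the second inequality in \eqref{par}, this is at most $c/8$ for all $n$ when $\lambda$ is small. Hence $\delta_g+\gamma$ dominates $\delta_g$.
\end{proof}

For nonspherical errors we have not determined the exact moment threshold in a fixed dimension, nor proved a converse to Theorem \ref{volume}.

\end{document}
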